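\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks]{hyperref}
\renewcommand{\vec}{\boldsymbol}

\begin{document}

\title{A Lagrangian Extension of Newtonian Gravity with Einstein's Perihelion Shift and no Nordtvedt Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dalpr\'a, Fabris, Velten and Toniato showed that, in a broad class of two-scalar extensions of Newtonian gravity, fitting Mercury's perihelion shift produces a Nordtvedt effect five orders of magnitude above the lunar bound. We construct a local, Galilean-invariant, two-scalar Lagrangian that meets both constraints. Its field equations are solved exactly for any matter distribution, and add to Newton's law a velocity-independent three-body potential in closed form. The strong equivalence principle holds for every value of the coupling and for bodies of any shape and compactness. One value of the coupling gives Einstein's pericenter advance for all mass ratios and eccentricities. Among static post-Newtonian corrections that are local and polynomial in the superpotential, this is the only one free of the Nordtvedt effect. With an auxiliary vector field the geodetic precession is reproduced as well, and Galilean invariance then fixes frame dragging at three quarters of its relativistic value.
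\end{abstract}

\maketitle

\section{Introduction}

Mercury's perihelion advances by about $43''$ per century more than Newtonian celestial mechanics predicts. For a single planet this is easy to repair, since an inverse-cube force makes the ellipse rotate. Manev proposed a law of this type, with a coefficient fixed by the masses and the speed of light \cite{Manev}. The difficulty lies in deriving it from a field theory. The correction is nonlinear in the masses, and nonlinear terms generally couple the binding energy of a body to external fields. The Earth and the Moon then fall differently towards the Sun. This is the Nordtvedt effect \cite{Nordtvedt}, which lunar laser ranging (LLR) excludes at a few parts in $10^{14}$ \cite{Ke}.

A Lagrangian Newtonian theory with variable gravitational coupling was introduced in Ref.~\cite{Fabris} and applied to orbits in Ref.~\cite{Escorcio}. Dalpr\'a, Fabris, Velten and Toniato \cite{DFVT} generalised it to two scalar fields with four free coupling functions. They found that one constant $\kappa$ controls the weak-field dynamics. Mercury requires $\kappa\simeq-3.3\times10^{-17}\,({\rm m/s})^{-2}$, whereas LLR requires $|\kappa|\lesssim10^{-22}\,({\rm m/s})^{-2}$. No member of their class passes both tests.

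Other approaches depart further from Newton's framework. Schr\"odinger obtained the perihelion shift from a velocity-dependent interaction \cite{Schrodinger}, which makes inertia anisotropic. Hansen, Hartong and Obers recover the classical tests for test particles in a non-relativistic geometry with curved space and time dilation \cite{HHO}. Wallace has recently enlarged Newtonian gravity by localising rotational and conformal symmetries, and finds that the theory of his Sec.~5 violates the strong equivalence principle (SEP) \cite{Wallace}. Galileon interactions \cite{NRT} preserve the free fall of extended bodies \cite{HNS}, but they contain a new length scale and do not give Einstein's law of precession. We know of no earlier field theory with absolute time, Euclidean space and velocity-independent forces that has both this law and the SEP.

Here we construct such a theory and prove that it is unique in a natural class. The Lagrangian is presented in Sec.~\ref{sec:lag} and solved in Sec.~\ref{sec:pot}. Section~\ref{sec:motion} derives the motion of extended bodies, with error bounds. The SEP and uniqueness are the subject of Sec.~\ref{sec:ep}, and the pericenter advance that of Sec.~\ref{sec:binary}. Section~\ref{sec:spin} adds the geodetic precession. The last section discusses the scope of the results.

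\section{Newtonian gravity and its cubic extension}\label{sec:lag}

We take the density $\rho\ge0$ to be smooth and compactly supported. The Newtonian potential and the superpotential \cite{PW} are
\begin{equation}
U=G\int\frac{\rho'\,d^3x'}{|\vec x-\vec x'|},\qquad X=G\int\rho'\,|\vec x-\vec x'|\,d^3x',
\end{equation}
so that $\nabla^2X=2U$ and $\nabla^4X=-8\pi G\rho$. For definiteness, matter is a fluid with Lagrangian density $\mathcal L_m=\rho[v^2/2-\Pi(\rho)]$ and pressure $P=\rho^2\Pi'$. After the field is eliminated, Newton's theory has the Lagrangian
\begin{equation}
L_N=\int\Big(\mathcal L_m+\tfrac12\rho U\Big)d^3x .
\end{equation}
The effective potential of Ref.~\cite{DFVT} results from adding $-\kappa\int\rho U^2d^3x$ to $L_N$.

Write $f_{ij}=\partial_i\partial_jf$ and define the symmetric bilinear expression
\begin{equation}\label{Q}
Q[f,\tilde f]=f_{ij}\tilde f_{ij}-\tfrac12\nabla^2f\,\nabla^2\tilde f-\vec\nabla f\cdot\vec\nabla\nabla^2\tilde f-\vec\nabla\tilde f\cdot\vec\nabla\nabla^2f .
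\end{equation}
Our theory has two scalar fields, $\psi$ and $\sigma$, and one dimensionless constant $\lambda$:
\begin{equation}\label{Lag}
\mathcal L=\mathcal L_m+\rho\psi+\frac1{8\pi G}\Big(\psi-\frac14\nabla^2\sigma-\frac{\lambda}{c^2}Q[\sigma,\sigma]\Big)\nabla^4\sigma .
\end{equation}
The constant $c$ only sets the unit of the coupling. The higher spatial derivatives place \eqref{Lag} outside the class of Ref.~\cite{DFVT}. The fields carry no time derivatives, so the theory is Galilean invariant and has no new propagating modes. Matter couples only to $\psi$, and obeys
\begin{equation}\label{Euler}
\rho\,\frac{d\vec v}{dt}=-\vec\nabla P+\rho\vec\nabla\psi .
\end{equation}

Varying $\psi$, and then varying $\sigma$ and using the first result, gives
\begin{align}
\nabla^4\sigma&=-8\pi G\rho,\label{fe1}\\
\nabla^4\Big(\psi-\frac12\nabla^2\sigma-\frac\lambda{c^2}Q[\sigma,\sigma]\Big)&=-\frac{16\pi G\lambda}{c^2}\,\mathcal J .\label{fe2}
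\end{align}
The source $\mathcal J$ is defined by $\int f\mathcal J\,d^3x=\int\rho\,Q[\sigma,f]\,d^3x$ for all $f$, that is,
\begin{equation}
\mathcal J=\partial_i\partial_j(\rho\sigma_{ij})-\tfrac12\nabla^2(\rho\nabla^2\sigma)+\vec\nabla\cdot(\rho\vec\nabla\nabla^2\sigma)+\nabla^2\vec\nabla\cdot(\rho\vec\nabla\sigma).
\end{equation}
Equations \eqref{fe1} and \eqref{fe2} are linear problems to be solved in turn, a device borrowed from Milgrom's quasi-linear formulation of MOND \cite{Milgrom}. We require $\sigma_{ij}\to0$ and $\psi\to0$ at infinity.

\section{The exact effective potential}\label{sec:pot}

\subsection{Solution of the field equations}

A biharmonic function that vanishes at infinity is zero. Hence \eqref{fe1} gives $\sigma=X+\beta_0+\vec\beta\cdot\vec x$, with $\beta_0$ and $\vec\beta$ independent of position. Since $\nabla^4|\vec x|=-8\pi\delta(\vec x)$, a solution of \eqref{fe2} is
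\begin{equation}\label{psi0}
\psi=U+\frac\lambda{c^2}\Big(Q[\sigma,\sigma]+2G\int\mathcal J'\,|\vec x-\vec x'|\,d^3x'\Big).
\end{equation}
The affine part of $\sigma$ contributes $-4\vec\beta\cdot\vec\nabla U$ to the first term in the bracket and $+4\vec\beta\cdot\vec\nabla U$ to the second. We may therefore set $\sigma=X$, for which
\begin{equation}\label{QX}
Q[X,X]=X_{ij}X_{ij}-2U^2-4\vec\nabla U\cdot\vec\nabla X .
\end{equation}

Given points $\vec x_1,\vec x_2,\vec x_3$, let $r_1$ be the function $|\vec x-\vec x_1|$, let $r_{12}=|\vec x_1-\vec x_2|$ and $\rho_1=\rho(\vec x_1)$, and so on. Put $K_1=Q[r_2,r_3](\vec x_1)$, with $K_2$ and $K_3$ defined cyclically. By the definition of $\mathcal J$, Eq.~\eqref{psi0} becomes
\begin{equation}\label{psi}
\psi(\vec x_1)=U(\vec x_1)+\frac{\lambda G^2}{c^2}\iint\rho_2\rho_3\,K\,d^3x_2\,d^3x_3,\qquad K=K_1+K_2+K_3 .
\end{equation}

Let $\vec n=(\vec x_1-\vec x_2)/r_{12}$, and let $\partial_n$ be the derivative along this fixed direction. At $\vec x_1$ one has $\vec\nabla r_2=\vec n$, $\partial_i\partial_jr_2=(\delta_{ij}-n_in_j)/r_{12}$ and $\vec\nabla\nabla^2r_2=-2\vec n/r_{12}^2$. Thus, for any $f$,
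\begin{equation}\label{Qf}
Q[f,r_2](\vec x_1)=\Big(\frac{2\,\partial_nf}{r_{12}^2}-\frac{\partial_n^2f}{r_{12}}-\partial_n\nabla^2f\Big)(\vec x_1).
\end{equation}
Taking $f=r_3$, and calling $\theta_1$ the angle of the triangle at $\vec x_1$, we find
\begin{equation}\label{K1}
K_1=2\cos\theta_1\Big(\frac1{r_{12}^2}+\frac1{r_{13}^2}\Big)-\frac{\sin^2\theta_1}{r_{12}r_{13}} .
\end{equation}

\subsection{The three-body kernel}

The separate terms of $K$ diverge when two points meet, but their sum does not. Let $\ell_1,\ell_2,\ell_3$ be the sides opposite to the vertices, $s$ the semiperimeter and $q_i=s-\ell_i$. Put $e_2=q_1q_2+q_2q_3+q_3q_1$ and $e_3=q_1q_2q_3$. The cosine rule and Heron's formula give
\begin{equation}
\cos\theta_2+\cos\theta_3=\frac{2(s+q_1)q_2q_3}{\ell_1\ell_2\ell_3},\qquad\sin^2\theta_1=\frac{4se_3}{(\ell_2\ell_3)^2}.
\end{equation}
Moreover $\ell_2\ell_3=sq_1+q_2q_3$ and $\ell_1\ell_2\ell_3=se_2-e_3$. It follows that
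\begin{equation}
\tfrac14(\ell_1\ell_2\ell_3)^3K=\sum_{\rm cyc}q_2q_3(s+q_1)(sq_1+q_2q_3)^2-se_3\sum_{\rm cyc}\ell_1^3 .
\end{equation}
The first sum equals $2s^4e_3-3s^2e_2e_3+7se_3^2+se_2^3+e_2^2e_3$, and the second equals $2s^3-3se_2-3e_3$. The right-hand side is therefore $se_2^3+e_2^2e_3+10se_3^2$.

Now introduce $\zeta=e_3/(\ell_1\ell_2\ell_3)=\prod_i\sin(\theta_i/2)$ and the circumradius $R$, which obeys $R^{-2}=16se_3/(\ell_1\ell_2\ell_3)^2$. The result is
\begin{equation}\label{K}
K=\frac{4(1+\zeta)^2(1+2\zeta)}{s^2}+\frac{5\zeta}{2R^2}.
\end{equation}
Every triangle has $0\le\zeta\le1/8$ and $s\le3\sqrt3R/2$, and $\zeta\to0$ when one side shrinks to a point. Hence
\begin{equation}\label{Kb}
\frac4{s^2}\le K\le\frac{135}{16s^2},\qquad\lim_{\vec x_2\to\vec x_1}K=\frac4{r_{13}^2}.
\end{equation}
In particular $\psi-U=O(|\vec x|^{-2})$ at infinity. Equation \eqref{psi} thus meets the boundary condition, and it is the only solution that does. Since $K$ is symmetric, the motion of matter derives exactly from
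\begin{equation}\label{Lred}
L=L_N+\frac\lambda{c^2}\int\rho\,Q[X,X]\,d^3x=L_N+\frac{\lambda G^2}{3c^2}\iiint\rho_1\rho_2\rho_3\,K\,d^3x_1\,d^3x_2\,d^3x_3 .
\end{equation}
Energy, momentum and angular momentum are conserved.

The kernel of $\int\rho U^2$ contains $1/(r_{12}r_{13})$. This pole multiplies the binding energy of a close pair by the potential of a distant mass, and it causes the Nordtvedt effect of Ref.~\cite{DFVT}. The kernel \eqref{K} has no such pole, but it keeps the finite part that moves the perihelion.

\section{Motion of extended bodies}\label{sec:motion}

To control forces we need derivatives of $K$. Define
\begin{equation}
T_{12}[f]=Q[f,r_2](\vec x_1)+Q[f,r_1](\vec x_2),
\end{equation}
so that $K_1+K_2=T_{12}[r_3]$. Let $f$ be smooth near the segment joining the two points. Write $r=r_{12}$ and $F(\tau)=\partial_n^2f(\vec x_2+\tau r\vec n)$. Equation \eqref{Qf} and its counterpart with $\vec n\to-\vec n$ give
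\begin{equation}
T_{12}[f]=\frac2r\Big[\int_0^1F\,d\tau-\frac{F(0)+F(1)}2\Big]-\Big[\partial_n\nabla^2f\Big]_{\vec x_2}^{\vec x_1}.
\end{equation}
The first bracket is the error of the trapezoidal rule, $-\frac12\int_0^1\tau(1-\tau)F''d\tau$. Therefore
\begin{equation}\label{T}
T_{12}[f]=-r\int_0^1\Big[\tau(1-\tau)\,\partial_n^4f+\partial_n^2\nabla^2f\Big](\vec x_2+\tau r\vec n)\,d\tau .
\end{equation}
Only fourth derivatives of $f$ appear. When $f$ is an external superpotential, these are of tidal order.

Consider a subsystem $S$ of mass $m$, which may be one body or several. Let it lie in a ball $\mathcal B$ of radius $d$ around its centre of mass $\vec z$. The remaining matter $E$ has mass $M$ and lies at a distance of at least $D\ge d$ from $\mathcal B$. No symmetry or equilibrium is assumed. By \eqref{psi},
\begin{equation}\label{split}
\psi(\vec x_1)=\psi_S(\vec x_1)+\psi_E(\vec x_1)+\frac{2\lambda G^2}{c^2}\int_Sd^3x_2\int_Ed^3x_3\,\rho_2\rho_3K ,
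\end{equation}
where $\psi_S$ and $\psi_E$ are the potentials that each part would produce alone. In the rest of this section $\vec x_1\in\mathcal B$, and all implied constants are pure numbers.

We first estimate $\psi_E$, for which $\vec x_2,\vec x_3\in E$. For $k\le3$ we claim that $\nabla_1^kK=O(D^{-2-k})$. This is immediate from \eqref{K1} for $K_1$, and also for $K_2$ and $K_3$ if $r_{23}\ge D/2$. If $r_{23}<D/2$, the segment from $\vec x_2$ to $\vec x_3$ stays at least $3D/4$ away from $\vec x_1$. Equation \eqref{T}, applied to $K_2+K_3=T_{23}[r_1]$, then gives the bound $O(r_{23}D^{-3-k})$, which proves the claim. Consequently
\begin{equation}\label{estE}
\nabla^k\psi_E=O\Big(\frac{GM}{D^{1+k}}\Big[1+\frac{|\lambda|GM}{c^2D}\Big]\Big)\quad\text{in }\mathcal B .
\end{equation}

In the mixed term of \eqref{split}, $\vec x_2\in\mathcal B$ and $\vec x_3\in E$. The function $K_3$ is smooth and symmetric in $(\vec x_1,\vec x_2)$. It has second derivatives $O(D^{-4})$ and equals $4/r_{13}^2$ when $\vec x_1=\vec x_2$. Hence
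\begin{equation}\label{est3}
\vec\nabla_1K_3=\vec\nabla_z\frac2{|\vec z-\vec x_3|^2}+O(d/D^4).
\end{equation}
For $K_1+K_2$ we use \eqref{T}. The factors $r\,n_in_j$ and $r\,n_in_jn_kn_l$ have bounded gradients, and they are unchanged when both points are translated together. Thus
\begin{equation}\label{est12}
\vec\nabla_1(K_1+K_2)=O(D^{-3}),\qquad(\vec\nabla_1+\vec\nabla_2)(K_1+K_2)=O(d/D^4).
\end{equation}

Define a uniform acceleration and a tidal scale by
\begin{equation}\label{g}
\vec g=\vec\nabla\psi_E(\vec z)+\frac{4\lambda G^2m}{c^2}\,\vec\nabla_z\!\int_E\frac{\rho_3\,d^3x_3}{|\vec z-\vec x_3|^2},\qquad
\mathcal E=\frac{GM}{D^3}\Big[d+\frac{|\lambda|G}{c^2}\Big(m+\frac{Md}D\Big)\Big].
\end{equation}
Then Eqs.~\eqref{split}--\eqref{est12} give
\begin{equation}\label{sep1}
\vec\nabla\psi=\vec\nabla\psi_S+\vec g+O(\mathcal E)\quad\text{throughout }\mathcal B .
\end{equation}

The centre of mass obeys a sharper estimate. By \eqref{Euler}, $m\ddot{\vec z}=\int_S\rho\vec\nabla\psi\,d^3x$. The contribution of $\psi_S$ vanishes by the translation invariance of \eqref{Lred}. The linear Taylor term of $\vec\nabla\psi_E$ about $\vec z$ integrates to zero. In the double integral over $S$, the operator $\vec\nabla_1$ may be replaced by $(\vec\nabla_1+\vec\nabla_2)/2$, so the second estimate in \eqref{est12} applies. We obtain
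\begin{equation}\label{sep2}
\ddot{\vec z}=\vec g+O(\mathcal E\,d/D).
\end{equation}

The error in \eqref{sep2} tends to zero with $d$ at fixed mass, so the point-particle limit needs no regularisation or mass redefinition. In this limit $m_A\ddot{\vec z}_A=-\vec\nabla_AV$, with
\begin{equation}\label{V}
V=-\sum_{A<B}\frac{Gm_Am_B}{r_{AB}}\Big[1+\frac{4\lambda G(m_A+m_B)}{c^2r_{AB}}\Big]-\frac{2\lambda G^2}{c^2}\sum_{A<B<C}m_Am_Bm_C\,K(\vec z_A,\vec z_B,\vec z_C).
\end{equation}

\section{The strong equivalence principle}\label{sec:ep}

In a Galilean setting the SEP makes two demands. The fall of a self-gravitating system must not depend on its structure, and its internal dynamics must not depend on distant matter, in both cases up to tidal terms.

The acceleration $\vec g$ depends on $S$ only through its position and total mass, so \eqref{sep2} meets the first demand. In the frame that falls with acceleration $\vec g$, Eqs.~\eqref{Euler} and \eqref{sep1} are those of the isolated system up to $O(D^{-3})$, which meets the second. In particular, the locally measured gravitational constant is isotropic and independent of the external potential.

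At fixed masses and size, $\ddot{\vec z}=\vec\nabla U_E+O(D^{-3})$, so the passive gravitational mass equals the inertial mass $m$. The bound \eqref{Kb} gives $\psi_S=Gm/r+O(r^{-2})$, so the active mass is also $m$. We have proved the following.

\emph{For every $\lambda$, the theory \eqref{Lag} obeys the SEP in the form \eqref{sep1}--\eqref{sep2}. The inertial, passive and active masses of any body are exactly equal.}

No expansion in $\lambda$ or in the compactness $Gm/(c^2d)$ has been made.

\subsection{The lunar test of free fall}

LLR bounds the Earth--Moon difference $\Delta$ in the ratio of passive to inertial mass. A recent analysis finds $\Delta=(0.9\pm3.2)\times10^{-14}$ with the EPM21 ephemeris \cite{Ke}. The present theory predicts
\begin{equation}
\Delta=0\quad\text{for all }\lambda .
\end{equation}
For the Earth in the field of the Sun, the self-gravity part of the remainder in \eqref{sep2} is at most of order $|\lambda|Gm_\oplus R_\oplus/(c^2D^2)\sim10^{-18}|\lambda|$ relative to the solar attraction.

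\subsection{Uniqueness of the extension}

Consider any correction to $L_N$ of order $c^{-2}$ that is the integral of a rotation-invariant polynomial in $X$ and its spatial derivatives, with no dimensional constants besides $G$ and $c$. Polynomials in $U$ and $\rho$ are included, since both are derivatives of $X$. We constrain such corrections by placing a body in the field of a distant mass, a method familiar from relativistic many-body Lagrangians \cite{Benacquista}.

The dimension of $X$ is ${\rm length}^4/{\rm time}^2$. Each term must therefore be $1/(Gc^2)$ times a cubic in $X$ with eight derivatives. In Fourier space, its integral is determined by a symmetric, rotation-invariant polynomial of degree eight in three momenta with zero sum. This is a symmetric quartic in the variables $w_i=|\vec k_i|^2$, and such quartics form a four-dimensional space. The general correction is
\begin{equation}\label{gen}
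\delta L=\frac1{c^2}\int\rho\Big(a_1U^2+a_2\vec\nabla U\cdot\vec\nabla X+a_3X_{ij}X_{ij}+a_4G\rho X\Big)d^3x .
\end{equation}
Indeed, up to nonzero factors, these four terms correspond to the symmetrisations of
\[
w_1^2w_2w_3,\qquad w_1^2w_2(w_1-w_2-w_3),\qquad w_1^2(w_1-w_2-w_3)^2,\qquad w_1^2w_2^2 .
\]
They are independent: only the third contains $w_1^4$, only the second among the others contains $w_1^3w_2$, and the remaining two are distinct monomials.

Place a mass $M$ at a large distance $D$ from a body $S$, in the direction $\vec N$, and keep the terms linear in $M$. The last term of \eqref{gen} grows as $a_4G^2MD\int_S\rho^2/c^2$. It gives a structure-dependent force that does not decay, so $a_4$ must vanish.

For the other terms, let $\Omega_{ij}=-\frac G2\iint_S\rho_1\rho_2\,n_in_j/r_{12}$, whose trace $\Omega$ is the Newtonian binding energy. We use $\partial_i\partial_jX_E(\vec z)=GM(\delta_{ij}-N_iN_j)/D$ together with
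\begin{equation}
\int_S\rho\,\partial_iU_S=0,\qquad\int_S\rho\,(x_j-z_j)\,\partial_iU_S=\Omega_{ij},\qquad\int_S\rho\,\partial_i\partial_jX_S=2\Omega_{ij}-2\Omega\,\delta_{ij}.
\end{equation}
The interaction Lagrangian is then
\begin{equation}\label{mass}
\frac{GM}D\Big[m+(a_2-4a_1-4a_3)\frac{\Omega}{c^2}-(a_2+4a_3)\frac{\Omega_{ij}N_iN_j}{c^2}\Big]+O(D^{-2}).
\end{equation}
There are bodies with anisotropic $\Omega_{ij}$, and $\Omega<0$ always. The bracket therefore equals $m$ for all bodies and directions exactly when $a_2=-4a_3$ and $a_1=-2a_3$. Comparison with \eqref{QX} gives the conclusion.

\emph{A correction in this class has no Nordtvedt effect for bodies of arbitrary shape if and only if it is the one in \eqref{Lred}, with $\lambda=a_3$.}

This also locates the obstruction found in Ref.~\cite{DFVT}. Take any number of scalars with static Lagrangian $-\mathcal G_{IJ}(\phi)\vec\nabla\phi^I\cdot\vec\nabla\phi^J+\rho H(\phi)$ and invertible $\mathcal G_{IJ}$. About a constant background, all first-order fields are proportional to $U$. By stationarity, the cubic part of the reduced Lagrangian is obtained by inserting them into the cubic terms. This yields only $\int\rho U^2$ and $\int U|\vec\nabla U|^2=2\pi G\int\rho U^2$. Hence $a_2=a_3=a_4=0$ and $a_1=-\kappa c^2$. Mercury requires $a_1=3$, and \eqref{mass} then gives the gravitational mass $m-12\Omega/c^2$. Adding more fields of this kind cannot remove the conflict.

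The vertex selected by \eqref{mass} is proportional to
\begin{equation}
\sum_{\rm cyc}w_1^2\big[w_1^2-4w_1(w_2+w_3)+3w_2^2+3w_3^2+4w_2w_3\big]=16\,|\vec k_1\times\vec k_2|^4 ,
\end{equation}
the square of the cubic Galileon vertex. Interactions invariant under polynomial shifts of a field, and their construction by superposing invariants of lower degree, are due to Griffin, Grosvenor, Ho\v rava and Yan \cite{Griffin}. We claim no novelty for the vertex as such an invariant. What is added here is its use for the gravitational superpotential, where the shift symmetry becomes the SEP.

\section{Pericenter advance of a binary system}\label{sec:binary}

For two point masses with $m=m_1+m_2$, Eq.~\eqref{V} gives the exact relative acceleration
\begin{equation}
\vec a=-\Big(\frac{Gm}{r^2}+\frac{8\lambda G^2m^2}{c^2r^3}\Big)\hat{\vec r}.
\end{equation}
This is a force of Manev type. It is the binary force of Ref.~\cite{DFVT} with $\kappa$ replaced by $-4\lambda/c^2$. With $u=1/r$ and $h=r^2\dot\phi$, the orbit obeys
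\begin{equation}\label{Binet}
\frac{d^2u}{d\phi^2}+\Big(1-\frac{8\lambda G^2m^2}{c^2h^2}\Big)u=\frac{Gm}{h^2}.
\end{equation}
For a bound orbit with $c^2h^2>8\lambda G^2m^2$, the pericenter advances in each radial period by
\begin{equation}\label{dw}
\Delta\omega=2\pi\Big[\Big(1-\frac{8\lambda G^2m^2}{c^2h^2}\Big)^{-1/2}-1\Big]=\frac{8\pi\lambda Gm}{c^2p}+O(c^{-4}),
\end{equation}
where $p=a(1-e^2)$ is the semi-latus rectum. General relativity gives $6\pi Gm/(c^2p)$ at this order \cite{PW}.

\emph{For $\lambda=3/4$, the theory has Einstein's post-Newtonian pericenter advance for all masses and eccentricities, and no Nordtvedt effect.}

\subsection{Observational constraints}

The size of the Sun can be included exactly. Let $\vec x_3$ lie outside a spherical body of mass $M$ and moment of inertia $I$, centred at the origin. The functional $f\mapsto\iint\rho_1\rho_2T_{12}[f]$ is linear and rotation invariant, so $r_3$ may be replaced in it by its spherical average. Inside the body this average is $|\vec x_3|+|\vec x|^2/(3|\vec x_3|)$, which \eqref{T} annihilates.

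Only $K_3$ is then left in $\psi(\vec x_3)$, and $\psi=U+\lambda Q[X,X]/c^2$. Outside the body $X=GM(r+\chi/r)$, with $\chi=I/(2M)$. Hence
\begin{equation}
\psi=\frac{GM}r+\frac{\lambda G^2M^2}{c^2}\Big(\frac4{r^2}-\frac{8\chi}{r^4}+\frac{6\chi^2}{r^6}\Big).
\end{equation}
The $r^{-4}$ term adds a multiple of $u^3$ to \eqref{Binet}. On a Kepler ellipse the resonant part of $u^3$ is $3e(1+e^2/4)\cos\phi/p^3$. To first order in $\chi$, the advance is therefore multiplied by $1-12\chi(1+e^2/4)/p^2$. For $I\simeq0.07M_\odot R_\odot^2$ and Mercury's $p=5.55\times10^{10}\,$m, this factor is $1-7\times10^{-5}$.

The value used in Ref.~\cite{DFVT}, $(42.9799\pm0.0009)''$ per century \cite{Park}, agrees with Einstein's. It is thus reproduced with
\begin{equation}
\lambda=3/4\quad\text{to about one part in }10^4 ,
\end{equation}
while the bound on $\Delta$ places no restriction on $\lambda$. Both constraints of Ref.~\cite{DFVT} are met.

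\section{Precession of local frames}\label{sec:spin}

Static forces give no geodetic precession. To obtain it, we add to \eqref{Lag} a vector field $\vec A$ that vanishes at infinity, with
\begin{equation}
\mathcal L_\alpha=\frac\alpha{c^2}\Big[(\rho v^2+3P)\hat U-\frac14\rho\hat U^2-2\rho\,\vec v\cdot\vec A+\frac{\partial_iA_j\,\partial_iA_j}{4\pi G}\Big],\qquad\hat U=\frac12\nabla^2\sigma .
\end{equation}
Equation \eqref{fe1} is unchanged, so $\hat U=U$. Varying $\vec A$ gives $\vec A=G\int\rho'\vec v'\,d^3x'/|\vec x-\vec x'|$. The reduced Lagrangian \eqref{Lred} gains the Galilean-invariant term
\begin{equation}\label{La}
L_\alpha=\frac\alpha{c^2}\Big[\frac G2\iint\rho\rho'\frac{|\vec v-\vec v'|^2}{|\vec x-\vec x'|}\,d^3x\,d^3x'+\int\Big(3PU-\frac14\rho U^2\Big)d^3x\Big].
\end{equation}
In this section we work to first order in $c^{-2}$. We omit total time derivatives, and also tidal terms, meaning those with at least two space or time derivatives of external potentials in all.

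Describe a subsystem $S$ by $\vec\xi=\vec x-\vec z(t)$, with the origin $\vec z(t)$ still to be chosen. By \eqref{sep1}, the terms of \eqref{Lred} that couple $S$ to $E$ give a uniform acceleration. So do the terms of \eqref{La} in which $S$ enters only through integrals of $\rho$ against smooth external functions. These accelerations depend on $S$ only through its mass. The other terms are the $c^{-2}$ part of the Lagrangian of the isolated subsystem, and
\begin{equation}\label{Lloc}
\int_S\Big[\frac12(1+2\varphi)\rho\,\dot{\vec\xi}^{\,2}-\rho\Pi+3\varphi P+\frac12(1-\varphi)\rho U_S+\frac{2\alpha}{c^2}\rho\,\dot{\vec\xi}\cdot\vec W\Big]d^3\xi .
\end{equation}
Here $\varphi=\alpha U_E/c^2=\varphi_0+\vec b\cdot\vec\xi$ and $\vec W=U_E\dot{\vec z}-\vec A_E$.

We apply the conformal change of coordinates used for post-Newtonian local frames \cite{PW},
\begin{equation}
\vec y=(1+\varphi_0+\vec b\cdot\vec\xi)\,\vec\xi-\tfrac12\xi^2\,\vec b .
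\end{equation}
It multiplies the distance between two points by $1+(\varphi+\varphi')/2$ and the density by $1-3\varphi$. It also gives $\dot{\vec y}^2=(1+2\varphi)\dot{\vec\xi}^{\,2}+d(\dot\varphi_0\xi^2)/dt$. The first four terms of \eqref{Lloc} are therefore the Newtonian Lagrangian of the isolated subsystem, written in the coordinates $\vec y$.

In the last term we expand $\vec W$ about the origin. Its value there gives one more uniform acceleration, and we choose $\vec z(t)$ so that all of them cancel. The symmetric part of its gradient gives a total derivative. The antisymmetric part gives $-\vec\Lambda\cdot\int\vec y\times\dot{\vec y}\,dm$, with
\begin{equation}\label{prec}
\vec\Lambda=-\frac\alpha{c^2}\vec\nabla\times\vec W=\frac\alpha{c^2}\big(\dot{\vec z}\times\vec\nabla U_E+\vec\nabla\times\vec A_E\big).
\end{equation}
This term disappears in axes that rotate with angular velocity $\vec\Lambda$. In those axes $S$ behaves as if isolated, and the motion of the origin is independent of its structure. Hence the SEP holds at this order for all $\alpha$ and $\lambda$, and gyroscopes precess at the rate \eqref{prec}.

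For two small, static, spherical bodies, the structure-dependent terms of \eqref{La} are proportional to $3\int P\,d^3x+\Omega$ for each body. This vanishes by the virial theorem. The Lagrangian per unit reduced mass is then
\begin{equation}
\frac12\Big(1+\frac{2\alpha Gm}{c^2r}\Big)v^2+\frac{Gm}r+\Big(4\lambda-\frac\alpha4\Big)\frac{G^2m^2}{c^2r^2}.
\end{equation}
Its conserved energy $\varepsilon$ and angular momentum $h$ give
\begin{equation}
h^2\Big[\Big(\frac{du}{d\phi}\Big)^2+u^2\Big]=2\Big(1+\frac{2\alpha Gmu}{c^2}\Big)\Big[\varepsilon+Gmu+\Big(4\lambda-\frac\alpha4\Big)\frac{G^2m^2u^2}{c^2}\Big].
\end{equation}
The coefficient of $u^2$ on the right determines the advance,
\begin{equation}
\Delta\omega=\Big(4\lambda+\frac{7\alpha}4\Big)\frac{2\pi Gm}{c^2p}.
\end{equation}
In general relativity the bracket equals $3$, and the two terms of \eqref{prec} have coefficients $3/2$ (geodetic precession) and $2$ (frame dragging) in place of $\alpha$ \cite{PW}.

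\emph{For $\alpha=3/2$ and $\lambda=3/32$, the extended theory has Einstein's pericenter advance, Einstein's geodetic precession and no Nordtvedt effect at first post-Newtonian order.}

Its frame dragging is three quarters of the relativistic value, and Galilean invariance forces this. An axial vector of order $G/c^2$ that is additive over the source masses, linear in the velocities and free of other scales must have the form $(\alpha\,\dot{\vec z}\times\vec\nabla U_E+\alpha'\,\vec\nabla\times\vec A_E)/c^2$. A boost by $\vec V$ changes it by $(\alpha-\alpha')\vec V\times\vec\nabla U_E/c^2$, so invariance requires $\alpha=\alpha'$. The relativistic difference of $1/2$ is the familiar Thomas precession.

\section{Final Remarks}

The conflict between Mercury and the Nordtvedt bound found in Ref.~\cite{DFVT} belongs to scalar Lagrangians that are quadratic in first derivatives. It does not follow from absolute time, Euclidean space or static forces. The Lagrangian \eqref{Lag} keeps all three, again uses two scalar fields, and meets both constraints with one parameter. Its $N$-body potential \eqref{V} extends Manev's law to any number of bodies in a way that respects the SEP.

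There is also a consequence for relativistic tests. The term added in \eqref{Lred} is Galilean invariant and already of order $c^{-2}$. It can therefore be added to the post-Newtonian Lagrangian of general relativity without spoiling Lorentz invariance at that order. It then multiplies the pericenter advance by $1+4\lambda/3$ and produces no Nordtvedt effect. The parametrized post-Newtonian formalism \cite{Will} contains the first two terms of \eqref{gen}, the second through the Whitehead potential, but not the third. Using the relation $\eta=4\beta-\gamma-3$ to predict perihelion shifts from the Nordtvedt parameter $\eta$ thus assumes that this term is absent. The conservation laws and the SEP do not exclude it at this order.

Like the models of Ref.~\cite{DFVT}, ours are effective descriptions of slowly moving matter and do not replace general relativity. They say nothing about light or clock rates, and neither has the relativistic frame dragging. Their post-Newtonian corrections to tidal forces, of relative size $10^{-8}$ for the Moon, have not been matched to the relativistic ones and would matter in a full analysis of LLR data. We have made no fit to ranging data. The agreement established here concerns the mass ratio $\Delta$, the pericenter advance and, with the vector field, the geodetic precession.

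\section*{Data availability statement}
All results were derived analytically. The observational values come from the cited literature.

\end{document}
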